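# Admissible improvements of the Romano–Shaikh stepup procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano and Shaikh constructed stepup procedures that control the k-FWER or the false discovery proportion (FDP) under arbitrary dependence, and showed that the critical values cannot be scaled up. For every valid stepup procedure with positive critical values, we construct a valid procedure that always rejects at least the same hypotheses and takes quadratic time. For the k-FWER it is admissible among all symmetric procedures, stepwise or not. For the FDP it is admissible as a simultaneous confidence bound, and its number of rejections cannot be improved outside an explicit region. For Romano and Shaikh's FDP constants, there is a Gaussian model in which its power tends to one, while that of every valid stepup procedure dominating theirs tends to zero.

## 1. Known and new results

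### Setting

Fix $\alpha\in(0,1)$ and write $[s]=\{1,\dots,s\}$. A *procedure* is a Borel map $R$ from $p\in[0,1]^s$ to subsets of $[s]$. Put

$$m(r)=k\quad(k\text{-FWER},\ 1\le k\le s),\qquad m(r)=\lfloor\gamma r\rfloor+1\quad(\text{FDP},\ 0<\gamma<1).$$

A law of $p$ is *$I$-null* if $P(p_i\le u)\le u$ for all $i\in I$ and $u\in[0,1]$. A procedure is *valid* if $P\{|R\cap I|\ge m(|R|)\}\le\alpha$ for every $I$ and every $I$-null law. It is *symmetric at $p$* if permuting the coordinates of $p$ permutes its output accordingly. Any rule that ignores the labels of the hypotheses is symmetric at every $p$ without ties.

Let $T_r$ index the $r$ smallest p-values, with ties broken by index. For $0=a_0<a_1\le\dots\le a_s$, let $\mathrm{SU}(a)$ and $\mathrm{SD}(a)$ be the stepup and stepdown procedures with these critical values. Put

$$M=m(s),\qquad n(r)=s-r+m(r),\qquad \kappa_n(r)=m(r)\vee(r-s+n).$$

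The sequence $n(r)$ decreases to $M$ in steps of $0$ or $1$, and $\kappa_n(r)=m(r)$ for $n\le n(r)$.

### Previous work

Theorems 3.1 and 4.1 of Romano and Shaikh [1], applied to the sequence $a$ itself, say that $\mathrm{SU}(a)$ is valid if and only if

$$S_n(a):=n\sum_{r=1}^s\frac{a_r-a_{r-1}}{\kappa_n(r)}\le\alpha\qquad(M\le n\le s).\tag{1}$$

Their bounds for $n<M$ are at most $S_M(a)$, so they can be omitted. Their optimality statement concerns only rescalings of a given sequence. Later work goes in three directions.

- **Better constants.** Döhler [2] uses linear programming to find coordinatewise maximal solutions of (1), and of the stepdown bounds of [3]. Related bounds appear in [4, 5]. These procedures remain stepwise.
- **Closed testing.** Guo and Rao [6] represent k-FWER stepup procedures as closed tests. Goeman, Hemerik and Solari [7] show that admissible simultaneous FDP bounds come from closed testing. Vovk, Wang and Wang [8] improve Hommel's global test [9] to the grid harmonic test, which is admissible among symmetric p-merging functions.
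- **E-values.** Closure improves false discovery rate procedures [10], and there are complete class theorems when the inputs are e-values [11, 12].

These results do not say which local tests turn a given stepup procedure into an unimprovable *rejection set*. A local test can exhaust its level although the multiple test never uses that level. This is the difficulty addressed here. We borrow the closure construction from [13, 14] and the harmonic weights from [8]. The choice of local tests and the following theorems are, to my knowledge, new.

### Results

Let $a$ satisfy (1). This includes the sequences of [1] and their optimized versions in [2]. Sections 2 and 3 construct a procedure $R^*$ and a bound $\bar V(A,p)$ on the number of true hypotheses in each $A\subseteq[s]$.

**Theorem 1 (uniform improvement).** The procedure $R^*$ is valid, takes $O(s^2)$ arithmetic operations, and contains $\mathrm{SU}(a)$ at every $p$. Suppose that
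$$m(r+1)=m(r)\le r\le s-3,\qquad a_r<a_{r+1}<a_{r+2}<a_{r+3}.$$
Then on a nonempty open set $\mathrm{SU}(a)$ rejects nothing and $R^*$ rejects at least $r$ hypotheses.

For the sequences used in [1], one can take $r=s-3$ for the k-FWER when $s\ge k+3$. For the FDP one can take $r\ge s-4$ when $\gamma\le1/2$ and $s\ge5$.

**Theorem 2 (admissibility for the k-FWER).** Let $R'$ be any valid k-FWER procedure with $|R'|\ge|R^*|$ Lebesgue-almost everywhere. Then $|R'(p)|\le|R^*(p)|$ at every $p$ at which $R'$ is symmetric.

The competitor need not be stepwise or monotone, and need not reject the smallest p-values.

A Borel function $V'(A,p)\ge0$ is a *valid bound* if $P\{\exists A:|A\cap I|>V'(A,p)\}\le\alpha$ for every $I$ and every $I$-null law.

**Theorem 3 (optimality for the FDP).** In the FDP case the following hold.

(a) The bound $\bar V$ is valid, and $\bar V(R^*,p)\le\gamma|R^*|$. Let $V'$ be a valid bound with $V'([s],\cdot)\le\bar V([s],\cdot)$ almost everywhere. Then $V'(A,p)\ge\bar V(A,p)$ for all $A$, at every $p$ at which $V'$ is symmetric.

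(b) Let $R'$ be valid, with $|R'|\ge|R^*|$ almost everywhere, and symmetric at $p$. Suppose at least $\lfloor\gamma s\rfloor$ coordinates of $p$ exceed $\alpha$. Let $r_*$ and $\tau$ be the constants defined in Section 3. If $|R'(p)|\ge r_*$, or if $R'(p)$ rejects only p-values at most $\tau$, then $|R'(p)|\le|R^*(p)|$.

**Theorem 4 (size of the gain).** Fix $\alpha,\gamma$ and let $s\to\infty$. Take either FDP sequence of [1]: $a=\alpha u/D$, where
$$u_r=\frac{m(r)}{s+m(r)-r}\quad\text{or}\quad u_r=\frac{\gamma r}{s},\qquad D=\max_nS_n(u).$$

(a) We have $D=\log s-(1-\gamma)\log\log s+O(1)$. Every valid $\mathrm{SU}(a')$ with $a'\ge a$ has all critical values at most $a_s=O(1/\log s)$.

(b) The procedure $R^*$ also contains a stepdown procedure $\mathrm{SD}(\tilde a)$ such that, when $r/s\to x\in(0,1]$,
$$\tilde a_r\to\frac{\alpha\gamma}{1-\gamma}\Big(\frac1\nu-1+\log\nu\Big)>0,\qquad \nu=1-(1-\gamma)x.$$

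(c) We have $r_*=O(s/\log s)$ and $\tau\ge c/\log^2s$ for a constant $c>0$.

(d) Fix $\pi\in(0,1)$ and $2-\sqrt2<\theta<\sqrt2$. Suppose $\lfloor\pi s\rfloor$ hypotheses are false, with p-values $1-\Phi(Z_i)$ for independent $Z_i\sim\mathcal N(\theta\sqrt{\log\log s},1)$. The fraction of false hypotheses rejected tends in probability to $1$ for $R^*$, and to $0$ for every valid $\mathrm{SU}(a')$ with $a'\ge a$.

## 2. Closed testing with harmonic weights

A *row of size $n$* is a sequence $0=\beta_0\le\beta_1\le\dots\le\beta_n$. Its *weight* is
$$f(x)=1/\min\{j\ge1:x\le\beta_j\},$$
with $f(x)=0$ for $x>\beta_n$. Equivalently, $f(x)=\sum_jw_j1\{x\le\beta_j\}$, where $w_j=1/(j(j+1))$ for $j<n$ and $w_n=1/n$. Its *cost* is

$$n\int_0^\infty f=n\sum_j\frac{\beta_j-\beta_{j-1}}j=n\sum_jw_j\beta_j.\tag{2}$$

The cost is linear, strictly increasing in each entry, and at least $\beta_n$.

For $n\ge M$, the *base row* is $b^n_j=\max\{a_r:\kappa_n(r)\le j\}$, with $\max\varnothing=0$. Its weight $g_n$ equals $1/\kappa_n(r)$ on $(a_{r-1},a_r]$, so its cost is $S_n(a)$.

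Section 3 constructs rows $\beta^n$ for $1\le n\le s$, with weights $f_n$, such that

$$n\int f_n=\alpha,\qquad f_n(a_r)\ge1/\kappa_n(r)\quad(1\le r\le s).\tag{3}$$

Call a nonempty set $J$ *refuted* if $\sum_{i\in J}f_{|J|}(p_i)\ge1$. The empty set is never refuted. Define
$$\bar V(A,p)=\max\{|A\cap J|:J\text{ is not refuted}\}.$$
Call $r\in\{0,\dots,s\}$ *certified* if $\bar V(T_r,p)<m(r)$. Every $r$ with $r<m(r)$ is certified. Let $N(p)$ be the largest certified $r$, and set
$$R^*(p)=T_{N(p)}.$$

The following shortcut is of a standard type; see [15]. Let $\Sigma_n(j)$ be the sum of $f_n$ over the $j$ largest p-values. For $v=m(r)\le r$ and $v\le n\le s$, put

$$W(r,n)=\sum_{i=r'-v+1}^{r'}f_n(p_{(i)})+\Sigma_n(n-v),\qquad r'=\min(r,s-n+v).\tag{4}$$

For $n\ge n(r)$ this equals $\Sigma_n(n)$.

**Lemma 1.** Let $v=m(r)\le r$. Then $r$ is certified if and only if $W(r,n)\ge1$ for all $v\le n\le s$. If $W(r,n)<1$, then every set $A$ of size $r$ shares at least $v$ elements with some unrefuted set of size $n$.

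*Proof.* Let $J$ have ranks $i_1<\dots<i_n$. The condition $|J\cap T_r|\ge v$ means $i_v\le r$. It forces $i_j\le r'-v+j$ for $j\le v$, and $i_j\le s-n+j$ always holds. The ranks in (4) attain these bounds simultaneously. Since $f_n$ is nonincreasing, $W(r,n)$ is the minimum weight of such a set. This proves the first claim.

Take a minimizer $J$, and suppose $d=|J\cap T_r|-|J\cap A|>0$. Both $J\cap(T_r\setminus A)$ and $(A\setminus T_r)\setminus J$ have at least $d$ elements. Exchanging $d$ of the former for $d$ of the latter does not increase the weight, and gives the required set. ∎

## 3. The construction

### Rows for the k-FWER

For $k\le n\le s$, let $G_n(c)$ be the cost of the row with entries $0$ for $j<k$ and $a_{s-n+j}\vee c$ for $j\ge k$.

The function $G_n$ is continuous. It equals $S_n(a)\le\alpha$ up to $c=a_{s-n+k}$ and increases strictly thereafter. Also $G_n(c)\ge nc/k$. So there is a unique $c_n\in[a_{s-n+k},k\alpha/n]$ with $G_n(c_n)=\alpha$. Set
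$$\beta^n_j=0\quad(j<k),\qquad\beta^n_j=a_{s-n+j}\vee c_n\quad(j\ge k).$$
These rows satisfy (3). Although the $c_n$ are defined separately, they are ordered.

**Lemma 2.** We have $c_k\ge c_{k+1}\ge\dots\ge c_s$.

*Proof.* First, $c_k=\alpha\ge c_{k+1}$. Suppose $k<n<s$ and $c_n\le c_{n-1}$. Let $\Delta_r$ be the increments of the sequence $a_r\vee c_n$. For $l\in\{n-1,n,n+1\}$,
$$G_l(c_n)=\frac{lc_n}k+\sum_{r>s-n+k}\Delta_r\frac l{l-(s-r)}.$$
This is convex in $l$. Since $G_{n-1}(c_n)\le\alpha=G_n(c_n)$, we get $G_{n+1}(c_n)\ge\alpha$. As $c_n\ge a_{s-n-1+k}$, it follows that $c_{n+1}\le c_n$. ∎

### Rows for the FDP

For $M\le n\le s$, let
$$r_n=\min\{r:n(r)=n\}=\Big\lfloor\frac{s-n}{1-\gamma}\Big\rfloor+1,\qquad k_n=m(r_n)=r_n-s+n.$$
Then $k_n\le M$, and $k_n$ is nonincreasing in $n$. Measure the unused level by
$$e_n=\frac{\alpha-S_n(a)}n,\qquad\sigma_n=\min_{M\le l\le n}e_l,\qquad\sigma_{s+1}=0,\qquad\delta_n=\sigma_n-\sigma_{n+1}\ge0.$$
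Call $n$ a *record* if $\sigma_n=e_n$. In particular, $M$ is a record. Put

$$\tilde\beta^n_j=b^n_j+\sum_{l\ge n:\ k_l\le j}k_l\delta_l,\qquad h_n=\sum_{l\ge n}k_l\delta_l.\tag{5}$$

By (2), the row $\tilde\beta^n$ has cost $S_n(a)+n\sigma_n\le\alpha$, with equality at records. Its weight $\tilde f_n$ is nonincreasing in $n$, because $\tilde\beta^n_j\le\tilde\beta^{n-1}_{j\wedge(n-1)}$.

Set $f_M=\tilde f_M$, and for $n>M$ set
$$f_n=\tilde f_n\vee\big(f_{n-1}1_{[0,t_n]}\big),$$
where $t_n\in[0,1]$ is the largest value for which the cost is at most $\alpha$. This is the weight of the row $\beta^n_j=\tilde\beta^n_j\vee(\beta^{n-1}_{j\wedge(n-1)}\wedge t_n)$.

The choice $t_n=1$ would cost at least $n\alpha/(n-1)$. By continuity the cost is therefore exactly $\alpha$, and (3) holds. Moreover,
$$f_M\ge f_{M+1}\ge\dots\ge f_s,\qquad\beta^n=\tilde\beta^n\text{ at records}.$$

Let $n_*$ be the largest $n$ such that $M,\dots,n$ are all records, and put $r_*=r_{n_*}$. Let $\tau$ be the largest $t\le1$ such that $f_s=f_M$ on $[0,t]$.

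### Sizes below $M$

In both cases, for $n<M$ take $\beta^n_j=\beta^M_j$ for $j<n$. The choice $\beta^n_n=\beta^M_M$ would cost at most $\alpha$, since $n(f_M\vee\frac1n)\le Mf_M$ wherever $f_M>0$. Increase $\beta^n_n$ from that value until the cost is $\alpha$. Then $f_n\ge f_M$, and (3) holds because $\kappa_n=\kappa_M$.

### Proof of Theorem 1

*Validity.* Under an $I$-null law with $|I|=n\ge1$, (2) and (3) give $E\sum_{i\in I}f_n(p_i)\le\alpha$. By Markov's inequality, $I$ is refuted with probability at most $\alpha$. Otherwise $|A\cap I|\le\bar V(A,p)$ for every $A$. Hence $\bar V$ and $R^*$ are valid.

*Complexity.* Each $c_n$ or $t_n$ solves a monotone piecewise linear equation with $O(s)$ ordered breakpoints. For fixed $n$, partial sums give all $W(r,n)$ in $O(s)$ operations.

*Domination.* Suppose $p_{(r)}\le a_r$. A set $J$ of size $n$ with $|J\cap T_r|\ge m(r)$ has $|J\cap T_r|\ge\kappa_n(r)$. It is refuted by (3), so $r$ is certified.

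*Strict improvement.* Take $r$ p-values in $(a_r,a_{r+1})$, one in $(a_{r+1},a_{r+2})$, one in $(a_{r+2},a_{r+3})$, and the rest in $(\alpha,1)$. Since $a_s\le\alpha$, the procedure $\mathrm{SU}(a)$ rejects nothing.

For $n<n(r)$ we have $\kappa_n(r+1)=m(r)$, so $W(r,n)\ge1$. For $n\ge n(r)$, put $j=r-s+n\ge1$. Then $\kappa_n(r+i)=j+i$, and
$$W(r,n)\ge\frac j{j+1}+\frac1{j+2}+\frac1{j+3}\ge1.$$
So $r$ is certified. ∎

## 4. A criterion for unimprovability

The numbers $\beta^n_j$ cut $(0,1]$ into intervals that are open on the left and closed on the right. Call a product of $s$ such intervals a *cell*. Both $N$ and $\bar V([s],\cdot)$ are invariant under permutations and constant on cells. A set *essentially contains* $y$ if it contains almost all of the cell of $y$.

Fix $n$, and write $B_j=(\beta^n_{j-1},\beta^n_j]$, with length $|B_j|$. A *spread* on a nonempty $B_j$ is a finitely supported law on $j$-tuples from $B_j$ such that a uniformly chosen entry $X$ satisfies
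$$P(X\le u)<\frac{u-\beta^n_{j-1}}{|B_j|}\qquad(\beta^n_{j-1}<u<\beta^n_j).$$
The point mass at the *constant tuple* $(\beta^n_j,\dots,\beta^n_j)$ is a spread.

The next proof perturbs extremal laws of the kind used in [9, 16].

**Lemma 3.** Let $|I|=n$, and let the Borel set $E$ have probability at most $\alpha$ under every $I$-null law. Suppose each nonempty $B_j$ carries a spread with the following property: every arrangement on $I$ of one of its tuples and $n-j$ ones extends to a vector in $(0,1]^s$ that $E$ essentially contains.

If $E$ contains $p$ and all its rearrangements within $I$, then $I$ is refuted at $p$.

*Proof.* Suppose $\sum_{i\in I}f_n(p_i)<1$. None of these $p_i$ is zero, because $f_n(0)=1$. Let $q_j$ of them lie in $B_j$. For small $\varepsilon>0$, form the following mixture.

- With mass $\varepsilon$, rearrange $p$ uniformly within $I$.
- For each nonempty $B_j$, with mass $(n|B_j|-\varepsilon q_j)/j$, draw a tuple from its spread. Arrange it and $n-j$ ones uniformly on $I$, and extend as in the hypothesis.
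- Put the remaining mass at $(1,\dots,1)$.

The first two parts have total mass
$$\alpha'=\alpha+\varepsilon\Big(1-\sum_jq_j/j\Big)\in(\alpha,1).$$

Each coordinate in $I$ lies in $B_j$ with probability $|B_j|$. So its distribution function $F$ satisfies $F(\beta^n_j)=\beta^n_j$. Its other atoms in $(0,1)$ belong to a finite set that does not depend on $\varepsilon$. At each such point $u$ we have $F(u)<u$ when $\varepsilon=0$, and hence for small $\varepsilon$. The mixture is therefore $I$-null.

In the second part of the mixture, multiply all coordinates by independent uniform variables on $(1-\xi,1)$. For small $\xi$ each vector stays in its cell, so it now lies in $E$ almost surely. The null marginals satisfy $F(u)\le u/(1-\xi)$. Finally, replace the outcome by $(1,\dots,1)$ with probability $\xi$. The resulting law is $I$-null, and $P(E)\ge(1-\xi)\alpha'>\alpha$ for small $\xi$. This is a contradiction. ∎

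Call $n\ge M$ *pinned* if each nonempty $B_j$ carries a spread whose tuples can all be extended, by $n-j$ ones and $s-n$ positive numbers, to vectors $y$ with $n(N(y))\le n$.

**Lemma 4.** Let $R'$ be valid, with $|R'|\ge N$ almost everywhere, and symmetric at $p$. If $r=|R'(p)|>N(p)$, then $W(r,n)\ge1$ at $p$ for every pinned $n$.

*Proof.* Otherwise Lemma 1 gives an unrefuted $I$ of size $n$ with $|I\cap R'(p)|\ge m(r)$. Let $E=\{|R'\cap I|\ge m(|R'|)\}$. By symmetry, $E$ contains all rearrangements of $p$ within $I$.

If $n(N(y))\le n$, then almost everywhere on the cell of $y$ we have $n(|R'|)\le n$. At those points,
$$|R'\cap I|\ge|R'|-s+n\ge m(|R'|).$$
So Lemma 3 applies and shows that $I$ is refuted, a contradiction. ∎

## 5. Proof of Theorem 2

By Lemmas 1 and 4, it suffices to show that every $n\ge k$ is pinned. Here $B_k=(0,c_n]$, and $f_n\le1/k$ on $(0,1]$.

Call $x\in(0,c_n]^k$ *$n$-good* if
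$$\frac dk+\sum_{i=1}^kf_{n+d}(x_i)\ge1\qquad(1\le d\le s-n).$$

**Lemma 5.** For each $k\le n\le s$ there is a spread on $(0,c_n]$ supported on $n$-good tuples.

*Proof.* We need two preliminary facts.

First, let $l\ge n$. By Lemma 2, at each point of $(c_n,1]$ either $f_n=f_l=0$, or $f_n=1/j$ and $f_l=1/(j+l-n)$ with $k<j\le n$. Thus $lf_l\le nf_n$ there. Both costs equal $\alpha$, so

$$l\int_0^{c_n}f_l\ge n\int_0^{c_n}f_n=\frac{nc_n}k.\tag{6}$$

Second, let $\lambda$ be a probability measure with positive density on $(0,c]$, where $c\le c_n\wedge a_s$. Define its *quantile tuple* as follows. Put $x_k=c$. For $i<k$, take $x_i$ just above the $i/k$ quantile, close enough that every $f_l(x_i)$ equals the right limit of $f_l$ at that quantile. A uniformly chosen entry then has distribution function strictly below that of $\lambda$ on $(0,c)$.

Monotonicity gives $k\int f_l\,d\lambda\le1/k+\sum_{i<k}f_l(x_i)$. Also $f_l(x_k)\ge1/l$, because $c\le a_s$. So the quantile tuple is $n$-good if

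$$k\int f_{n+d}\,d\lambda\ge1-\frac{d-1}k-\frac1{n+d}\qquad(1\le d\le s-n).\tag{7}$$

We now use downward induction on $n$. For $n=s$ every tuple is good. Let $n<s$.

*Case 1: $c_n\le a_s$.* Take $\lambda$ uniform on $(0,c_n]$. By (6), the left side of (7) is at least $n/(n+d)$, which suffices. The quantile tuple gives the spread.

*Case 2: $c_n>a_s$.* Then $c_n=k\alpha/n$. Put $\bar c=a_s\vee c_{n+1}<c_n$. We have
$$\frac{c_n}{k+1}\le\frac\alpha{n+1}=\int f_{n+1}\le\frac{c_{n+1}}k+\frac{\bar c-c_{n+1}}{k+1},$$
so $k(c_n-\bar c)\le c_{n+1}$. Choose $\eta$ slightly larger than $c_n-\bar c$, so that $(k-1)\eta<c_{n+1}$ and $k\eta<c_n$.

Let $\mu$ be Lebesgue measure on $(0,\bar c]$ minus a uniform measure of mass $(k-1)\eta$ on $(0,c_{n+1}]$. Its total mass is $\bar c-(k-1)\eta>c_n-k\eta$. Let $\lambda$ be its normalization.

We claim that some finitely supported law $\mathcal L$ on $n$-good tuples has entry distribution function at most that of $\lambda$. If $\bar c=c_{n+1}$, the spread for $n+1$ is such a law. Otherwise $\bar c=a_s$, and we verify (7). First,
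$$k\int f_{n+1}\,d\lambda=\frac{nc_n/(n+1)-(k-1)\eta}{\bar c-(k-1)\eta}\ge\frac n{n+1}.$$
Indeed, this is strict at $\eta=c_n-\bar c$, because $(k-1)/k<n/(n+1)$. It therefore holds for slightly larger $\eta$. Next,
$$\int f_{n+d}\,d\lambda\ge\frac{k+1}{k+d}\int f_{n+1}\,d\lambda.$$
On $(c_{n+1},\bar c]$ the inequality holds pointwise. On $(0,c_{n+1}]$, where $\lambda$ has constant density, it follows from (6) and $\frac{n+1}{n+d}\ge\frac{k+1}{k+d}$. That last inequality also gives
$$\frac{k+1}{k+d}\cdot\frac n{n+1}\ge1-\frac{d-1}{k+d}-\frac1{n+d}.$$
This proves (7), and the claim.

Now construct the spread. With probability $k\eta/c_n$, draw from the spread for $n+1$ and replace a uniformly chosen entry by $c_n$. This loses at most $1/k$ of weight at any size, so the result is $n$-good. With the remaining probability, draw from $\mathcal L$. For $0<u<c_n$,
$$\begin{aligned}c_nP(X\le u)&\le(k-1)\eta\min(1,u/c_{n+1})+(c_n-k\eta)\,\lambda((0,u])\\&<(k-1)\eta\min(1,u/c_{n+1})+\mu((0,u])\le u.\end{aligned}$$
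So this law is a spread. ∎

We can now show that $n$ is pinned. If $j>k$ and $B_j$ is nonempty, then $\beta^n_j=a_{s-n+j}$. Extend the constant tuple by $n-j$ ones and $s-n$ copies of $a_1$. By Theorem 1, $N\ge s-n+j$ at this vector.

For $j=k$, use Lemma 5. Extend a good tuple $x$ by $n-k$ ones and $s-n$ copies of $\min(a_1,x_1,\dots,x_k)$. Put $r=s-n+k$. For $k\le l\le n$, Lemma 2 gives $x_i\le c_l$, so $W(r,l)\ge1$. For $l=n+d>n$,
$$W(r,l)=\frac dk+\sum_if_{n+d}(x_i)\ge1.$$
Thus $N\ge r$, and $n$ is pinned. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

**(a)** Validity was proved in Section 3, and $\bar V(R^*,p)\le\gamma|R^*|$ holds by definition.

Suppose $V'(A,p)<\bar V(A,p)$, with $V'$ symmetric at $p$. Then $|A\cap I|>V'(A,p)$ for some unrefuted $I$, of size $n\ge1$. The set
$$E=\{y:\exists A',\ |A'\cap I|>V'(A',y)\}$$
contains all rearrangements of $p$ within $I$.

Place a constant tuple and ones on $I$, and place $a_1$ on every other coordinate. Since $f_l(a_1)=1$ for every $l$, each set not contained in $I$ is refuted. So is $I$ itself. Hence $\bar V([s],\cdot)<n$ on this cell, and $E$ essentially contains the vector. Lemma 3 shows that $I$ is refuted at $p$, a contradiction.

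**(b)** From (5), together with $f_l\ge f_M$ for $l<M$, we have

$$f_l(a_r+h_n)\ge\frac1{\kappa_l(r)\vee k_n}\qquad(l\le n,\ n\ge M).\tag{8}$$

*Step 1: every record $n$ is pinned.* Consider the vector with $s-n$ copies of $a_1$, $j$ copies of $\beta^n_j$, and $n-j$ ones. Any set containing one of the first $s-n$ ranks is refuted. So we need only consider sets $J$ within the last $n$ ranks. Write $l=|J|\le n$.

If $j\le k_n$, take $r=r_n=s-n+k_n$. If $|J\cap T_r|\ge m(r)=k_n$, then $J$ contains all $j$ copies of $\beta^n_j$. It is refuted because $f_l\ge f_n$.

If $j>k_n$, take $r=s-n+j$. Then $\beta^n_j=a_r+h_n$ and $m(r)\ge k_n$. If $|J\cap T_r|\ge m(r)$, then $|J\cap T_r|\ge\kappa_l(r)$, and $J$ is refuted by (8).

In both cases $r$ is certified and $n(r)\le n$. So $n$ is pinned.

*Step 2: comparison with the preceding record.* Let $n>M$ be a non-record, let $l<n$ be the preceding record, and put $d=n-l$. Then $\delta_l=\dots=\delta_{n-1}=0$ and $\kappa_n\le\kappa_l+d$. By (5), $\beta^n_{j+d}\ge\beta^l_j$. Thus $f_l(x)=1/j$ implies $f_n(x)\ge1/(j+d)$. We claim that

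$$\Sigma_n(i+d)\ge\min\{1,\Sigma_l(i)\}\qquad(0\le i\le l).\tag{9}$$

Assume $\Sigma_l(i)>0$, and let $1/j_0$ be its largest term. Passing from $f_l$ to $f_n$ retains at least the fraction $j_0/(j_0+d)$ of each term. Each of the $d$ additional p-values has weight at least $1/(j_0+d)$. Hence
$$\Sigma_n(i+d)\ge\frac{j_0\Sigma_l(i)+d}{j_0+d},$$
which proves (9).

*Step 3: conclusion.* Suppose $r=|R'(p)|>N(p)$. By Lemma 4 and Step 1, $W(r,l)\ge1$ for every record $l$.

At least $M-1$ p-values exceed $\alpha$, so the second term of $W(r,M)$ in (4) vanishes. Since $r'=r$ and $f_n\ge f_M$ for $n\le M$, we get $W(r,n)\ge1$ for $m(r)\le n<M$.

Now take $n,l$ as in Step 2. If $r\ge r_*$, then $n(r)\le n_*\le l$, and (9) with $i=l$ gives $W(r,n)\ge1$.

If instead $R'(p)$ rejects only p-values at most $\tau$, then $p_{(r)}\le\tau$. We have $f_n=f_l$ on $[0,\tau]$, and $r'$ is nonincreasing in the size. So the first term of $W(r,n)$ is at least that of $W(r,l)$. Applying (9) with $i=l-m(r)$ again gives $W(r,n)\ge1$.

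Thus $r$ is certified, contradicting $r>N(p)$. ∎

## 7. Proof of Theorem 4

In parts (a)–(c), constants depend only on $\alpha$ and $\gamma$. Write $L=\log s$. For $M\le n\le s$, put $z=s-n$ and $y_n=(z+1)L/s$. Note that $n>\gamma s$. Both sequences satisfy
$$\frac{\gamma r}s\le u_r\le\frac{\gamma r}s+\frac1s+\frac{r^2}{\gamma s^2}\qquad(r\ge1).$$

**(a)** The $j$th entry of the base row for $u$ is $u_\rho$, where $\rho=\min(\lceil j/\gamma\rceil-1,z+j)$. With $\zeta=\gamma z/(1-\gamma)\le n$,
$$su_\rho=\gamma j+(1-\gamma)\min(j,\zeta)+O(1+j^2/s).$$
Summing against the $w_j$ in (2) gives

$$\begin{aligned}\frac snS_n(u)&=\gamma L+(1-\gamma)\log(z+1)+O(1)\\&=L-(1-\gamma)\log L+(1-\gamma)\log y_n+O(1).\end{aligned}\tag{10}$$

Multiply by $n/s=1-y_n/L+1/s$. Since $x\log x$ is bounded on $(0,1]$,
$$S_n(u)=L-(1-\gamma)\log L+(1-\gamma)\log y_n-y_n+O(1).$$
This gives the formula for $D$. It also shows that a maximizer $n_0$ satisfies $s-n_0\asymp s/L$.

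If $a'\ge a$, then (2) gives $S_{n_0}(a')\ge\alpha+a'_s-a_s$. So validity forces $a'_s=a_s\le\alpha/D$.

**(b)** Put $\tilde a_r=a_r+h_{n(r)}$, a nondecreasing sequence. Suppose $\mathrm{SD}(\tilde a)$ rejects $T_r$, and let $|J\cap T_r|\ge m(r)$. Take the least $i$ with $|J\cap T_i|\ge m(i)$. Then $|J\cap T_i|=m(i)=m(i-1)$, so $|J|\le n(i)$. Since $p_{(i)}\le\tilde a_i$ and $k_{n(i)}\le m(i)$, inequality (8) shows that $J$ is refuted. Hence $R^*\supseteq\mathrm{SD}(\tilde a)$.

To estimate $h_n$, note that for $n<s$,
$$e_n-e_{n+1}=\frac\alpha{n(n+1)}-\frac\alpha D\sum_r(u_r-u_{r-1})\Big(\frac1{\kappa_n(r)}-\frac1{\kappa_{n+1}(r)}\Big),$$
where $u_0=0$. The last bracket vanishes for $r\le z$ and always lies in $[0,(\gamma r)^{-2}]$. Since $u_r=O(r/s)$, summation by parts bounds the sum by $O(1/(s(z+1)))$. Thus, for a constant $C$,

$$\frac\alpha{n(n+1)}\Big(1-\frac C{y_n}\Big)\le e_n-e_{n+1}\le\frac\alpha{n(n+1)}.\tag{11}$$

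The sizes with $y_n\ge2C$ form an initial segment of $\{M,\dots,s\}$. By (11) they are records, and for them $\delta_n=e_n-e_{n+1}\ge\alpha/(2s^2)$. For all $n<s$ we have $\delta_n\le(e_n-e_{n+1})_+\le\alpha/(n(n+1))$. Also $\delta_n=0$ for $n\ge n_0$.

Since $k_l=\gamma(s-l)/(1-\gamma)+O(1)$, Riemann sums give
$$h_n\to\frac{\alpha\gamma}{1-\gamma}\int_\nu^1\frac{1-t}{t^2}\,dt\qquad\text{as }n/s\to\nu.$$
This proves (b).

For part (d) we also need a uniform lower bound. If $z\ge4Cs/L$, the terms with $z/2\le s-l\le z$ give $h_n\ge c(z/s)^2$. Combining this with $a_r\ge\alpha\gamma r/(sD)$, and decreasing $c>0$ if necessary,

$$\tilde a_r\ge c\,\frac rs\max\Big(\frac rs,\frac1L\Big)\qquad(1\le r\le s).\tag{12}$$

**(c)** By (11), $s-n_*=O(s/L)$, so $r_*=O(s/L)$.

Take $r=\lfloor\varepsilon s/L\rfloor$ and $n_1=n(r)$. For a sufficiently small fixed $\varepsilon>0$ and large $s$, we have $n_1>n_0$, and (10) gives $s\int g_{n_1}\le\alpha$.

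The additions in (5) affect only entries $j\ge k_{n_0}\ge m(r)$. Therefore $f_M=g_M=g_{n_1}$ on $[0,a_r]$. Since $f_M\ge f_{n_1}\ge g_{n_1}$, also $f_{n_1}=f_M$ there.

Let $n>n_1$, and suppose $f_{n-1}=f_M$ on $[0,a_r]$. We have $\tilde f_n=g_n\le g_{n_1}$, and hence
$$\tilde f_n\vee(f_{n-1}1_{[0,a_r]})\le g_{n_1}.$$
This weight has cost at most $\alpha$, so $t_n\ge a_r$, and $f_n=f_M$ on $[0,a_r]$. By induction, $\tau\ge a_r\ge c/L^2$ for some $c>0$.

**(d)** Put $\Lambda=\log L$, $\mu=\theta\sqrt\Lambda$, $s_1=\lfloor\pi s\rfloor$, and $Q(t)=\Phi^{-1}(1-t)$. Recall that $Q(t)=\sqrt{2\log(1/t)}+O(1)$ uniformly for $t$ bounded away from $1$.

By (a), the expected fraction of false hypotheses rejected by $\mathrm{SU}(a')$ is at most
$$\Phi(\mu-Q(a_s))=\Phi\big((\theta-\sqrt2)\sqrt\Lambda+O(1)\big)\to0.$$

Write $Z_i=\mu+Q(U_i)$ with independent uniform $U_i$, and fix $\varepsilon>0$. The representation of uniform order statistics by exponential partial sums, with the strong law, gives $\max_is_1U_{(i)}/i=O_P(1)$. So there is a constant $K$ such that, with probability at least $1-\varepsilon-o(1)$,
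$$U_{(i)}\le\min(Ki/s,\,1-\varepsilon/2)\qquad\text{for all }i\le(1-\varepsilon)s_1.$$
On this event, with $w=\log(s/i)$, inequality (12) gives
$$Q(\tilde a_i)-Q(U_{(i)})\le\sqrt{2w+2\min(w,\Lambda)}-\sqrt{2w}+O(1)\le(2-\sqrt2)\sqrt\Lambda+O(1).$$
The last step holds because the difference of square roots is largest at $w=\Lambda$.

For large $s$ the right side is less than $\mu$. Thus the $i$th smallest false p-value is at most $\tilde a_i$ for every $i\le(1-\varepsilon)s_1$. All these hypotheses are rejected by $\mathrm{SD}(\tilde a)$, and hence by $R^*$. Since $\varepsilon$ is arbitrary, (d) follows. ∎

## 8. Consequences and limits

**The generalized Holm procedure.** For the k-FWER, take $a_r=k\alpha/s$ for all $r\ge1$. Then $c_n=k\alpha/n$. On positive p-values, $R^*$ is the stepdown procedure of Hommel–Hoffmann and Lehmann–Romano (see [16]), with the first $k-1$ hypotheses rejected automatically. Theorem 2 therefore shows that this procedure is admissible among all symmetric procedures. For optimality results when $k=1$, see [17].

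**Stepdown FDP procedures.** Given $\mathrm{SD}(\hat a)$, run the FDP construction with the base rows
$$b^n_j=\max\{\hat a_{r_l}:l\ge n,\ k_l\le j\},$$
using their costs in place of $S_n(a)$. These rows are entrywise at most those in the stepdown bound of [2, Proposition 1]. So their costs are at most $\alpha$ for the stepdown procedures of [2, 3].

The least index $i$ in the proof of Theorem 4(b) equals $r_{n(i)}$. The same argument thus gives $R^*\supseteq\mathrm{SD}(\hat a)$. The proofs of validity and of Theorem 3(a) are unchanged.

**Symmetry is needed.** Take $s=2$, $k=1$ and $a=(\alpha/3,2\alpha/3)$. The weighted Holm procedure with weights $(2/3,1/3)$ strictly contains $R^*$, by favouring one label.

**What is not proved.** For the FDP, I do not prove that the single set $R^*$ is unimprovable at every $p$. For the constants of [1], Theorems 3(b) and 4(c) leave two possibilities for a symmetric improvement. Either fewer than $\lfloor\gamma s\rfloor$ p-values exceed $\alpha$, or the competitor makes $O(s/\log s)$ rejections, one of them with p-value above $c/\log^2s$.
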